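\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\dd}[1]{\langle#1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{note}[theorem]{Note}

\title[Congruences for Fleck numbers]{The conjectures of Davis, Sun and Wan on Fleck numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime, and consider an alternating sum of binomial coefficients over a residue class modulo $p^{\alpha}$, weighted by a polynomial. We determine the leading $p$-adic term of every such sum, relative to the lower bound of Davis and Sun. We deduce their conjecture on the sharpness of this bound, and the conjecture of Sun and Davis which extends Ljunggren's congruence. We also prove the Kummer type congruence for Fleck quotients conjectured by Sun and Wan. Each statement is obtained in a stronger form than was conjectured. As an application, a theorem of Davis on the $v_1$-periodic homotopy groups of $\mathrm{SU}(n)$ is extended from $p=2,3$ to all primes.
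\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be a prime, $\alpha,n\geq 0$ be integers, and $r$ be an integer. The sum
$$C_{\alpha}(n,r):=\sum_{k\equiv r\ (\mathrm{mod}\ p^{\alpha})}(-1)^k\binom nk$$
is called a \textit{Fleck number}. Such sums and their weighted versions occur in $p$-adic analysis, in the study of the $\psi$-operator, and in homotopy theory (cf.\ \cite{We}, \cite{Sun}, \cite{Wan}, \cite{Ma}, \cite{DS}). We work with the following weighted sums.

\begin{definition}
For a function $f:\Z\to\Z_p$, we put
$$S_{\alpha}(n,r;f):=\sum_{k\equiv r\ (\mathrm{mod}\ p^{\alpha})}(-1)^k\binom nk f\left(\frac{k-r}{p^{\alpha}}\right).$$
Write $r=p^{\alpha}a+r_*$ and $n-r=p^{\alpha}b+s_*$ with $a,b\in\Z$ and $0\leq r_*,s_*<p^{\alpha}$. We put
$$N:=a+b,\qquad D_{\alpha}(n,r):=\floor{\frac{n}{p^{\alpha}}}!\,\binom{r_*+s_*}{r_*}.$$
\end{definition}

\begin{note}
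We have $n=r_*+s_*+p^{\alpha}N$ and $N\geq -1$. The indices $0\leq k\leq n$ in the sum are $k=r+p^{\alpha}x$ with $-a\leq x\leq b$. Thus there are $N+1$ of them, and the sum is empty when $N=-1$.
\end{note}

Two divisibility theorems are basic here. For $\alpha\geq1$, let
$$w_{\alpha}(n):=\floor{\frac{n-p^{\alpha-1}}{\varphi(p^{\alpha})}}.$$
Weisman \cite{We} showed that the \textit{Fleck quotient}
\begin{equation}\label{weisman}
F_{\alpha}(n,r):=(-p)^{-w_{\alpha}(n)}C_{\alpha}(n,r)\qquad(n\geq p^{\alpha-1})
\end{equation}
is an integer. Davis and Sun \cite[Theorem 5.1]{DS} showed that
\begin{equation}\label{DSbound}
\ord_p S_{\alpha}(n,r;f)\geq \ord_p D_{\alpha}(n,r)\qquad (f\in\Z_p[x]),
\end{equation}
and they used the case $r=0$ to bound the homotopy exponent of $\mathrm{SU}(n)$ from below. Three conjectures on the finer behavior of these sums were published in 2007. For odd $p$, we put $\kappa:=2$ if $p=3$ and $\kappa:=3$ if $p\geq5$.

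\begin{enumerate}
\item[(A)] (Davis--Sun \cite[Conjecture 5.2]{DS}, in the refined form \cite[Conjecture 1.3]{SD}.) Suppose $n\geq 2p^{\alpha}-1$, $l\geq\floor{n/p^{\alpha}}$ and $l\equiv N\pmod{(p-1)p^{\floor{\log_p(n/p^{\alpha})}}}$. Then
$$S_{\alpha}(n,r;x^l)/D_{\alpha}(n,r)\equiv\pm1\pmod p.$$
In particular, equality holds in \eqref{DSbound} for $f=x^l$.
\item[(B)] (Sun--Davis \cite[Conjecture 1.1]{SD}.) Suppose $p$ is odd, $\alpha\geq1$ and $f\in\Z_p[x]$. Then
$$\frac{1}{\floor{n/p^{\alpha-1}}!}\sum_{k\equiv r\ (\mathrm{mod}\ p^{\alpha})}(-1)^k\left\{\binom{pn}{pk}-\binom nk\right\}f\left(\frac{k-r}{p^{\alpha-1}}\right)\in p^{\kappa}\Z_p.$$
\item[(C)] (Sun--Wan \cite[Conjecture 1.1]{SW}.) Suppose $\alpha,h\geq1$ and $n\geq 2p^{\alpha+h-2}$. Then
$$F_{\alpha}(n+\varphi(p^{\alpha+h}),r)\equiv F_{\alpha}(n,r)\pmod{p^h}.$$
\end{enumerate}

The earlier results known to us are the following. Sun and Davis proved (A) for $p=2$ and $r=0$ \cite[Theorem 1.8]{SD}. When the sum in (B) has a single term and $n<p^{\alpha}$, the assertion is Ljunggren's congruence, which Jacobsthal sharpened \cite{Br}. In general, (B) was known modulo $p$, by \cite[Theorem 1.5]{SD} for $\alpha\geq2$ and by \cite[Section 3]{Da} for $\alpha=1$. Sun and Wan proved (C) when $\alpha=1$ or $h=1$ \cite[Corollary 1.7, Theorem 1.4]{SW}.

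In this paper, we prove (A), (B) and (C). Our first theorem treats every polynomial weight. It gives a necessary and sufficient condition for equality in \eqref{DSbound}, and it determines the sign in (A).

\begin{theorem}\label{main}
Suppose $N\geq0$.
\begin{enumerate}
\item[(a)] For every $f\in\Z_p[x]$, both sides of the following congruence lie in $\Z_p$, and
$$\frac{S_{\alpha}(n,r;f)}{D_{\alpha}(n,r)}\equiv(-1)^{r_*+N}\frac{(\Delta^Nf)(-a)}{N!}\pmod p.$$
\item[(b)] If $l\geq N\geq1$ and $l\equiv N\pmod{(p-1)p^{\floor{\log_pN}}}$, then
$$\frac{S_{\alpha}(n,r;x^l)}{D_{\alpha}(n,r)}\equiv(-1)^{r_*+N}\pmod p.$$
\end{enumerate}
In particular, Conjecture (A) is true.
\end{theorem}

The second theorem extends Jacobsthal's congruence to weighted sums.

\begin{theorem}\label{ljunggren}
Suppose $p$ is odd and $f\in\Z_p[x]$. Put $H:=\sum_{c=1}^{p-1}1/c$ and
$$R_{\alpha}(n,r;f):=\sum_{k\equiv r\ (\mathrm{mod}\ p^{\alpha})}(-1)^k\left\{\binom{pn}{pk}-\binom nk\right\}f\left(\frac{k-r}{p^{\alpha}}\right).$$
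\begin{enumerate}
\item[(a)] We have $R_{\alpha}(n,r;f)\in p^{\kappa}nD_{\alpha}(n,r)\Z_p$.
\item[(b)] If $n\geq2$, then
$$\frac{R_{\alpha}(n,r;f)}{n^2(n-1)D_{\alpha}(n-2,r-1)}\equiv -pH\,\frac{S_{\alpha}(n-2,r-1;f)}{D_{\alpha}(n-2,r-1)}\pmod{p^4}.$$
\item[(c)] Conjecture (B) is true, even with $p^{\kappa}n\Z_p$ in place of $p^{\kappa}\Z_p$.
\end{enumerate}
\end{theorem}

The lower bound for $n$ in (C) is exponential in $h$. A linear bound suffices, and differences of every order can be treated.

\begin{theorem}\label{kummer}
Let $\alpha,h,j\geq1$ be integers.
\begin{enumerate}
\item[(a)] If $n\geq(hj+1)p^{\alpha-1}$, then
$$\sum_{i=0}^{j}(-1)^i\binom ji F_{\alpha}\left(n+i\varphi(p^{\alpha+h}),r\right)\equiv0\pmod{p^{hj}}.$$
In particular, Conjecture (C) is true.
\item[(b)] Suppose $\alpha\geq2$ and $n\geq p^{\alpha-1}$. The congruence in (C) holds for all $r\in\Z$ if and only if $w_{\alpha-1}(n)-w_{\alpha}(n)>h$.
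\end{enumerate}
\end{theorem}

We next describe the application. For $n\geq2$, put
$$e_p(n):=\min_{m\geq n}\ \ord_p\sum_{p\nmid k}(-1)^k\binom mk k^{n-1},\qquad s_p(n):=n-1+\ord_p\left(\floor{n/p}!\right).$$
Suppose that $p$ or $n$ is odd and that $L$ is sufficiently large. Then the $p$-primary $v_1$-periodic homotopy group of $\mathrm{SU}(n)$ in degree $2((p-1)p^L+n-1)$ is cyclic of order $p^{e_p(n)}$, by theorems of Davis and of Bendersky--Davis (see \cite[Section 2]{DS}). The inequality $e_p(n)\geq s_p(n)$ is proved in \cite{DS}, and Davis \cite{Da} found the cases of equality for $p=2$ and $p=3$. We find them for every $p$.

\begin{theorem}\label{su}
Let $n\geq2$. Put $M:=\floor{n/p^2}$ and $d:=\floor{n/p}-pM$, and write
$$n-1-M=(p-1)K+v\qquad(K,v\in\Z,\ 1\leq v\leq p-1).$$
Then $e_p(n)=s_p(n)$ if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $d\leq v$ and $p\nmid\binom KM$;
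\item[(ii)] $d=0$, $v=p-1$ and $p\nmid\binom K{M-1}$.
\end{enumerate}
\end{theorem}

The proofs in \cite{DS}, \cite{SD} and \cite{Da} use recurrences for the sums. We factor the individual terms instead. Along a residue class modulo $p^{\alpha}$, the $n$-th row of Pascal's triangle is, up to signs and a constant, the $N$-th row times a polynomial congruent to $1$ modulo $p$ (see Proposition \ref{factor}). The sum then becomes a divided difference. This also gives a new proof of \eqref{DSbound}.

Section 2 contains this factorization and the proof of Theorem \ref{main}. In Section 3, we expand $\binom{pn}{pk}/\binom nk$ as a power series with integral coefficients and absorb it into the weight, which gives Theorem \ref{ljunggren}. Section 4 is independent of these two sections; there we prove Theorem \ref{kummer} by means of traces from a cyclotomic field. Section 5 contains the proof of Theorem \ref{su} and numerical examples.

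\medskip
\textbf{Notation.}
\begin{itemize}
\item $\ord_p$ is the valuation on $\overline{\Q}_p$ with $\ord_p(p)=1$, and $\varphi$ is Euler's function.
\item $\log_p$ is the real logarithm to the base $p$, while $\log$ and $\exp$ are the $p$-adic logarithm and exponential.
\item $\binom nk=0$ unless $0\leq k\leq n$, and $0^0=1$.
\item $(x)_j=x(x+1)\cdots(x+j-1)$ and $(\Delta f)(x)=f(x+1)-f(x)$.
\item $\Z_p\{x,z\}$ is the ring of power series over $\Z_p$ whose coefficients tend to $0$.
\end{itemize}

\section{Binomial coefficients along a residue class}

Throughout this section, we write $q=p^{\alpha}$. We assume $N\geq0$ except in Remark \ref{limit}.

\subsection{Preparation for divided differences}

For a function $f:\Z\to\Z_p$, its divided difference at the points $-a,-a+1,\dots,b$ is
$$\dd f:=\frac{(\Delta^Nf)(-a)}{N!}=\frac1{N!}\sum_{y=0}^N(-1)^{N-y}\binom Ny f(y-a).$$
When $a=0$, the numbers $\dd{x^l}$ are the Stirling numbers of the second kind, and the next lemma is their classical generating function.

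\begin{lemma}\label{gen}
If $f\in\Z_p[x]$, then $\dd f\in\Z_p$. Moreover, write $N=pM+\rho$ with $0\leq\rho\leq p-1$, and put $E(t):=\prod_{i=1}^{p-1-\rho}(1-(b+i)t)$. Then
\begin{equation}\label{genmod}
\sum_{l\geq0}\dd{x^l}t^l\equiv\frac{t^NE(t)}{(1-t^{p-1})^{M+1}}\pmod{p\Z_p[[t]]}.
\end{equation}
\end{lemma}

\begin{proof}
We substitute $X=1/t$ in the partial fraction expansion
$$\prod_{i=-a}^{b}\frac1{X-i}=\frac1{N!}\sum_{y=0}^N(-1)^{N-y}\binom Ny\frac{1}{X-(y-a)}$$
and obtain
$$\sum_{l\geq0}\dd{x^l}t^l=t^N\prod_{i=-a}^{b}\frac1{1-it}\in\Z[[t]].$$
This gives the first assertion. If we multiply the numerator and the denominator by $E(t)$, the denominator becomes the product of $1-it$ over $p(M+1)$ consecutive integers $i$. The product over any $p$ consecutive integers is congruent to $1-t^{p-1}$ modulo $p$, which gives \eqref{genmod}.
\end{proof}

\subsection{Factorization of the binomial coefficients}

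\begin{lemma}\label{chu}
Let $\beta\in\Z$ and $\gamma\in\Q$ with $\ord_p(\gamma)<0$. There is a polynomial $P\in1+p\Z_p[Y]$ such that
$$\frac{(\gamma-\beta)_y}{(\gamma)_y}=P(y)\qquad(y=0,1,\dots,N).$$
\end{lemma}

\begin{proof}
By the Chu--Vandermonde identity, the polynomial
$$P(Y):=\sum_{j=0}^N\frac{(\beta)_j}{j!}\cdot\frac{(-Y)_j}{(\gamma)_j}$$
takes the required values. Here $(\beta)_j/j!\in\Z$ and $(-Y)_j\in\Z[Y]$. Each factor of $(\gamma)_j$ has order at most $-1$, so the $j$-th term lies in $p^j\Z_p[Y]$. The term with $j=0$ is $1$.
\end{proof}

\begin{proposition}\label{factor}
There is a polynomial $U\in1+p\Z_p[Y]$ such that, for $y=0,1,\dots,N$ and $k_y:=r_*+qy$,
$$(-1)^{k_y}\binom n{k_y}=(-1)^{r_*+y}\,\frac{D_{\alpha}(n,r)}{N!}\binom Ny U(y).$$
\end{proposition}

\begin{proof}
For $0\leq y<N$, we have
$$\binom n{k_{y+1}}\Big/\binom n{k_y}=\frac{\prod_{i=0}^{q-1}(n-r_*-i-qy)}{\prod_{c=r_*+1}^{r_*+q}(c+qy)}.$$
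Exactly one factor of the numerator is divisible by $q$, namely $q(N-y)$, for $i=s_*$. The same holds for the denominator, with the factor $q(y+1)$, for $c=q$.

Let $I:=\{r_*+1,\dots,r_*+q\}\setminus\{q\}$. The elements of $I$ represent each nonzero class modulo $q$ once, and so do the integers $n-r_*-i$ with $0\leq i<q$, $i\neq s_*$. Hence the latter integers can be listed as $q\beta_c-c$ $(c\in I)$, where $\beta_c\in\Z$ does not depend on $y$. With $\gamma_c:=c/q$, we get
$$\binom n{k_{y+1}}\Big/\binom n{k_y}=(-1)^{q-1}\frac{N-y}{y+1}\prod_{c\in I}\frac{\gamma_c-\beta_c+y}{\gamma_c+y}.$$
Multiplying these ratios and using $(-1)^{qy+(q-1)y}=(-1)^y$, we obtain
\begin{equation}\label{product}
(-1)^{k_y}\binom n{k_y}=(-1)^{r_*+y}\binom n{r_*}\binom Ny\prod_{c\in I}\frac{(\gamma_c-\beta_c)_y}{(\gamma_c)_y}\qquad(0\leq y\leq N).
\end{equation}
Since $q\nmid c$, we have $\ord_p(\gamma_c)<0$. By Lemma \ref{chu}, the product over $I$ is the value at $y$ of a polynomial in $1+p\Z_p[Y]$.

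It remains to compare the constants. From $n=r_*+s_*+qN$, we have
$$\binom n{r_*}=\binom{r_*+s_*}{r_*}\prod_{j=s_*+1}^{s_*+r_*}\left(1+\frac{qN}{j}\right).$$
Here $0<j<2q$, so every factor with $j\neq q$ lies in $1+p\Z_p$.

\textbf{Case (i) $r_*+s_*<q$.} The index $j=q$ does not occur, and $\floor{n/q}=N$.

\textbf{Case (ii) $r_*+s_*\geq q$.} The index $j=q$ contributes the factor $N+1$, and $\floor{n/q}=N+1$.

In both cases, $N!\binom n{r_*}\in D_{\alpha}(n,r)(1+p\Z_p)$. Together with \eqref{product}, this proves the proposition.
\end{proof}

\subsection{Calculation of the weighted sums modulo $p$}

\begin{proof}[Proof of Theorem \ref{main}]
(a) Since $(k_y-r)/q=y-a$, Proposition \ref{factor} gives
$$S_{\alpha}(n,r;f)=(-1)^{r_*+N}D_{\alpha}(n,r)\,\dd{U(x+a)f(x)}.$$
We have $U(x+a)f(x)-f(x)\in p\Z_p[x]$. Thus, by Lemma \ref{gen}, the last factor lies in $\Z_p$ and is congruent to $\dd f$ modulo $p$.

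(b) Let $M$, $\rho$ and $E$ be as in Lemma \ref{gen}, and put $m:=\floor{\log_pN}$. Since $N<p^{m+1}$, we have $M+1\leq p^m$. Hence \eqref{genmod} can be rewritten as
$$\sum_{l\geq0}\dd{x^l}t^l\equiv t^N\,\frac{E(t)(1-t^{p-1})^{p^m-M-1}}{1-t^{(p-1)p^m}}\pmod p.$$
The numerator of the fraction is a polynomial with constant term $1$. Its degree is at most $(p-1)p^m-(p-1)M-\rho$, and this is less than $(p-1)p^m$ because $N\geq1$. Therefore $\dd{x^l}\equiv1\pmod p$ whenever $l-N$ is a nonnegative multiple of $(p-1)p^m$, and (b) follows from (a).

Finally, assume the hypotheses of (A). Then $n-r_*\geq q$, so $1\leq N\leq\floor{n/q}\leq l$. Moreover, $\floor{\log_pN}\leq\floor{\log_p(n/q)}$. Thus (b) applies.
\end{proof}

\begin{remark}\label{limit}
We call a function $f:\Z\to\Z_p$ \textit{admissible} if it is the pointwise limit of a sequence in $\Z_p[x]$. The admissible functions form a ring. This ring contains $A(g_1(x),g_2(x))$ for $A\in\Z_p\{x,z\}$ and $g_1,g_2\in\Z[x]$. It also contains the indicator function of $p\Z$, which is
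$$\chi(x):=\lim_{i\to\infty}\left(1-x^{(p-1)p^i}\right).$$
Since $S_{\alpha}(n,r;f)$ involves only finitely many values of $f$, Theorem \ref{main} (a) implies
\begin{equation}\label{adm}
S_{\alpha}(n,r;f)\in D_{\alpha}(n,r)\Z_p\qquad\text{for every admissible $f$}.
\end{equation}
This is trivially true for $N=-1$ as well. The divisibility by $\floor{n/p^{\alpha}}!$ for analytic weights goes back to Amice's description of the Mahler coefficients of locally analytic functions \cite{Am}.
\end{remark}

\section{Ljunggren type congruences}

Let $p$ be odd in this section. Robert and Zuber \cite{RZ} proved the congruence of Jacobsthal and Kazandzidis by expanding the logarithm of Morita's $p$-adic gamma function. We follow their idea, but we need bounds for the coefficients of the resulting series and not only for its values. We therefore carry out the expansion in full.

\subsection{Preparation for some power sums}

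For $m\geq1$, let $P_m\in\Q[x]$ be the polynomial determined by $P_m(0)=0$ and $(\Delta P_m)(x)=(x(x+1))^m$.

\begin{lemma}\label{power}
There is a polynomial $Q_m\in\Q[x,z]$ such that
$$P_m(x+z)-P_m(x)-P_m(z)=xz(x+z)Q_m(x,z).$$
Its coefficients have order at least $-\log_p(2m+1)$. Moreover, $Q_1=1$ and $Q_2=x^2+xz+z^2-1$.
\end{lemma}

\begin{proof}
The polynomial $x(x+1)$ is invariant under $x\mapsto-1-x$. Hence $-P_m(-x)$ satisfies the conditions defining $P_m$, and $P_m$ is odd. The left hand side therefore vanishes on the three lines $x=0$, $z=0$ and $x+z=0$, which gives $Q_m$.

Write $(x(x+1))^m=\sum_{j=0}^{2m}c_j\,x(x-1)\cdots(x-j+1)$ with $c_j\in\Z$. Then
$$P_m(x)=\sum_{j=0}^{2m}\frac{c_j}{j+1}\,x(x-1)\cdots(x-j),$$
so the coefficients of $P_m$ have order at least $-\log_p(2m+1)$. By Gauss's lemma, the same is true for $Q_m$. The last assertion follows from $P_1=(x^3-x)/3$ and $P_2=(3x^5-5x^3+2x)/15$.
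\end{proof}

\subsection{Expansion of the ratio of binomial coefficients}

\begin{proposition}\label{ratio}
There is a series $A\in\Z_p\{x,z\}$ such that, for all integers $0\leq k\leq n$,
$$\binom{pn}{pk}=\binom nk\left\{1+nk(n-k)\left(pH+p^4A(k,n-k)\right)\right\}.$$
\end{proposition}

\begin{proof}
Pairing $c$ with $p-c$, we have
$$\Phi(y):=\prod_{c=1}^{p-1}\left(1+\frac{py}{c}\right)=\prod_{c=1}^{(p-1)/2}\left(1+\frac{p^2y(y+1)}{c(p-c)}\right).$$
Thus, for $y\in\Z$, we have $\Phi(y)\in1+p^2\Z_p$ and
$$\log\Phi(y)=\sum_{m\geq1}g_m\,(y(y+1))^m,\qquad g_m:=\frac{(-1)^{m-1}p^{2m}}{m}\sum_{c=1}^{(p-1)/2}\frac1{(c(p-c))^m}.$$
We note that $g_1=pH$ and $g_1\in p^2\Z_p$.

For an integer $x\geq0$, put $G(x):=\prod_{y=0}^{x-1}\Phi(y)$. Then $(px)!=(p!)^x\,x!\,G(x)$ and $\log G(x)=\sum_{m\geq1}g_mP_m(x)$. Hence, for integers $x,z\geq0$,
$$V:=\binom{p(x+z)}{px}\Big/\binom{x+z}{x}=\frac{G(x+z)}{G(x)G(z)}\in1+p^2\Z_p,$$
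and Lemma \ref{power} gives
$$\log V=xz(x+z)B(x,z),\qquad B:=\sum_{m\geq1}g_mQ_m.$$

We have $g_1Q_1=pH$ and $g_2Q_2\in p^4\Z_p[x,z]$. For $m\geq3$, the coefficients of $g_mQ_m$ have order at least $2m-\log_3(m(2m+1))$. This number is greater than $3$ and tends to infinity with $m$. Therefore
$$B\in pH+p^4\Z_p\{x,z\}\subset p^2\Z_p\{x,z\}.$$
Since $V=\exp(\log V)$, we obtain
$$V=1+xz(x+z)\Biggl(B+\sum_{j\geq2}\frac{(xz(x+z))^{j-1}B^j}{j!}\Biggr).$$
For $j\geq2$, we have $\ord_p(p^{2j}/j!)\geq2j-(j-1)/2>3$. Thus the sum over $j$ converges in $p^4\Z_p\{x,z\}$, and we conclude by putting $(x,z)=(k,n-k)$.
\end{proof}

\subsection{Calculation of $R_{\alpha}(n,r;f)$}

\begin{proof}[Proof of Theorem \ref{ljunggren}]
We prove (a) and (b) for every admissible $f$. Put
$$\widetilde A(x):=A(r+p^{\alpha}x,\ n-r-p^{\alpha}x).$$
This function is admissible by Remark \ref{limit}.

(a) We have $pH=9/2$ for $p=3$, and $H\in p^2\Z_p$ for $p\geq5$ by Wolstenholme's theorem. Hence $pH\in p^{\kappa}\Z_p$, and the function
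$$g(x):=p^{-\kappa}(r+p^{\alpha}x)(n-r-p^{\alpha}x)\left(pH+p^4\widetilde A(x)\right)$$
is admissible. Proposition \ref{ratio} gives $R_{\alpha}(n,r;f)=p^{\kappa}n\,S_{\alpha}(n,r;gf)$, and (a) follows from \eqref{adm}.

(b) We use $k(n-k)\binom nk=n(n-1)\binom{n-2}{k-1}$ in Proposition \ref{ratio} and take $k-1$ as the new index. This gives
$$\frac{R_{\alpha}(n,r;f)}{n^2(n-1)}=-pH\,S_{\alpha}(n-2,r-1;f)-p^4S_{\alpha}(n-2,r-1;\widetilde Af).$$
By \eqref{adm}, the last term lies in $p^4D_{\alpha}(n-2,r-1)\Z_p$.

(c) The sum over $k$ in (B) equals $R_{\alpha-1}(n,r;\chi f)$, where $\chi$ is the indicator function of $p\Z$. The function $\chi f$ is admissible, and $\floor{n/p^{\alpha-1}}!$ divides $D_{\alpha-1}(n,r)$. Thus (c) follows from (a).
\end{proof}

\begin{remark}
Suppose $\ord_p(pH)=\kappa$; this holds for $p=3$ and for every $p\geq5$ which is not a Wolstenholme prime. Suppose also that some $k$ with $0<k<n$ is congruent to $r$ modulo $p^{\alpha}$. Then
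$$\min_{f\in\Z_p[x]}\ord_pR_{\alpha}(n,r;f)=\kappa+\ord_p\left(n^2(n-1)D_{\alpha}(n-2,r-1)\right).$$
Indeed, let $N'\geq0$ be the integer $N$ attached to $(n-2,r-1)$. By Theorem \ref{main} (a), the quotient on the right hand side of Theorem \ref{ljunggren} (b) always lies in $\Z_p$, and it is a unit for $f=x^{N'}$.
\end{remark}

\section{Kummer type congruences for Fleck quotients}

In this section, let $\alpha\geq1$ and $e:=\varphi(p^{\alpha})$. Let $\zeta$ be a primitive $p^{\alpha}$-th root of unity, $\mathcal O:=\Z_p[\zeta]$ and $\pi:=1-\zeta$. We write $\Tr$ for the trace from $\Q_p(\zeta)$ to $\Q_p$. The argument extends the one given by Sun and Wan for $\alpha=1$ \cite[Section 4]{SW}. The expression of $\Tr(\pi^n)$ by two Fleck numbers, and the estimate of such traces by the different, also appear in Yanagihara's computation of Hilbert symbols \cite[Section 4.3]{Ya}.

\subsection{Preparation for the cyclotomic field}

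\begin{lemma}\label{trace}
We have $\Tr(\pi^n\mathcal O)\subset p^{\alpha+w_{\alpha}(n)}\Z_p$.
\end{lemma}

\begin{proof}
The extension $\Q_p(\zeta)/\Q_p$ is totally ramified of degree $e$, and its different is generated by $\pi^{\alpha e-p^{\alpha-1}}$. By \cite[Chapter III, Proposition 7]{Se}, the inclusion $\Tr(\pi^n\mathcal O)\subset p^t\Z_p$ is equivalent to $n+\alpha e-p^{\alpha-1}\geq te$. This holds for $t=\alpha+w_{\alpha}(n)$.
\end{proof}

\begin{lemma}\label{unit}
The unit $u:=-\pi^e/p$ satisfies $u^{p^h}\equiv1\pmod{p^h\mathcal O}$ for every $h\geq1$.
\end{lemma}

\begin{proof}
It suffices to show $\ord_p(u-1)\geq1/p$. Indeed, this gives $u^p-1\equiv(u-1)^p\equiv0\pmod p$, and the general case follows by taking $p$-th powers repeatedly. We use the congruence $\pi^{p^i}\equiv1-\zeta^{p^i}\pmod p$.

\textbf{Case (i) $p$ is odd.} Put $\lambda:=1-\zeta^{p^{\alpha-1}}$, so that $\ord_p(\lambda)=1/(p-1)\leq1/2$. Then $\pi^{p^{\alpha-1}}=\lambda(1+\varepsilon)$ with $\ord_p(\varepsilon)\geq1/2$. By Wilson's theorem,
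$$\frac{p}{\lambda^{p-1}}=\prod_{c=1}^{p-1}\frac{1-(1-\lambda)^c}{\lambda}\equiv(p-1)!\equiv-1\pmod{\lambda}.$$
Hence $u=-(1+\varepsilon)^{p-1}\lambda^{p-1}/p\equiv1\pmod\lambda$.

\textbf{Case (ii) $p=2$.} If $\alpha=1$, then $u=-1$. If $\alpha\geq2$, put $\omega:=\zeta^{2^{\alpha-2}}$. Then $(1-\omega)^2=-2\omega$, and $\pi^{2^{\alpha-2}}=(1-\omega)(1+\varepsilon)$ with $\ord_2(\varepsilon)\geq1/2$. Hence $u=\omega(1+\varepsilon)^2$, and $\ord_2(u-1)\geq1/2$.
\end{proof}

\subsection{Calculation of the differences of $F_{\alpha}(n,r)$}

Let $n\geq p^{\alpha-1}$. By the orthogonality of characters,
$$p^{\alpha}C_{\alpha}(n,r)=\sum_{\xi^{p^{\alpha}}=1}\xi^{-r}(1-\xi)^n=\Tr(\zeta^{-r}\pi^n)+p^{\alpha-1}C_{\alpha-1}(n,r).$$
Accordingly, $F_{\alpha}(n,r)=T(n,r)+W(n,r)$, where
$$T(n,r):=\frac{\Tr(\zeta^{-r}\pi^n)}{p^{\alpha}(-p)^{w_{\alpha}(n)}},\qquad W(n,r):=\frac{C_{\alpha-1}(n,r)}{p(-p)^{w_{\alpha}(n)}}.$$

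\begin{proposition}\label{twoparts}
Let $n\geq p^{\alpha-1}$ and $h,j\geq1$.
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{i=0}^j(-1)^i\binom jiT(n+iep^h,r)\in p^{hj}\Z_p$.
\item[(b)] $\ord_pW(n,r)\geq\floor{n/p^{\alpha-1}}-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $w_{\alpha}(n+iep^h)=w_{\alpha}(n)+ip^h$ and $\pi^{iep^h}=(-p)^{ip^h}u^{ip^h}$. Hence the sum equals
$$p^{-\alpha}(-p)^{-w_{\alpha}(n)}\Tr\left(\zeta^{-r}\pi^n\bigl(1-u^{p^h}\bigr)^j\right).$$
By Lemma \ref{unit}, the argument of the trace lies in $p^{hj}\pi^n\mathcal O$. Now we apply Lemma \ref{trace}.

(b) If $\alpha=1$, then $W(n,r)=0$, because $C_0(n,r)=(1-1)^n$ and $n\geq1$. Let $\alpha\geq2$. The identity
$$\frac{n-p^{\alpha-2}}{\varphi(p^{\alpha-1})}=\frac{n-p^{\alpha-1}}{\varphi(p^{\alpha})}+\frac{n}{p^{\alpha-1}}$$
gives $w_{\alpha-1}(n)\geq w_{\alpha}(n)+\floor{n/p^{\alpha-1}}$. The assertion follows, since $p^{w_{\alpha-1}(n)}$ divides $C_{\alpha-1}(n,r)$ by Weisman's theorem \eqref{weisman}.
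\end{proof}

\begin{proof}[Proof of Theorem \ref{kummer}]
We note that $\varphi(p^{\alpha+h})=ep^h$.

(a) By Proposition \ref{twoparts} (b), we have $W(n+iep^h,r)\in p^{hj}\Z_p$ for all $i\geq0$. The congruence then follows from Proposition \ref{twoparts} (a). The case $j=1$ implies (C), because $2p^{h-1}\geq2^h\geq h+1$.

(b) Proposition \ref{twoparts} (b) gives $\ord_pW(n+ep^h,r)\geq(p-1)p^h\geq h$. Together with Proposition \ref{twoparts} (a), this shows
$$F_{\alpha}(n,r)-F_{\alpha}(n+ep^h,r)\equiv W(n,r)\pmod{p^h}.$$
By \cite[Theorem 1.4 (ii)]{SW}, Weisman's bound is attained: for $n\geq p^{\alpha-2}$, there is an $r$ with $\ord_pC_{\alpha-1}(n,r)=w_{\alpha-1}(n)$. Therefore
$$\min_{r\in\Z}\ord_pW(n,r)=w_{\alpha-1}(n)-w_{\alpha}(n)-1,$$
and (b) follows.
\end{proof}

\section{The exponent $e_p(n)$ for $\mathrm{SU}(n)$ and examples}

We now apply Theorem \ref{main} with $\alpha=1$ and $r=0$.

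\begin{proof}[Proof of Theorem \ref{su}]
Let $m\geq n$ and $N:=\floor{m/p}$. The $m$-th difference of $x^{n-1}$ vanishes, so
$$\sum_{p\nmid k}(-1)^k\binom mkk^{n-1}=-p^{n-1}S_1(m,0;x^{n-1}).$$
We have $D_1(m,0)=N!$. Let $\sigma_N$ be the divided difference of $x^{n-1}$ at $0,1,\dots,N$. By Theorem \ref{main} (a), the above sum has order at least $n-1+\ord_p(N!)$, with equality if and only if $p\nmid\sigma_N$.

As $m$ varies, $N$ runs over all integers $N\geq\floor{n/p}=pM+d$. Among them, $\ord_p(N!)=\ord_p(\floor{n/p}!)$ holds exactly for $N=pM+\rho$ with $d\leq\rho\leq p-1$. Thus $e_p(n)=s_p(n)$ if and only if $p\nmid\sigma_{pM+\rho}$ for one of these $\rho$.

By \eqref{genmod}, $\sigma_{pM+\rho}$ is congruent modulo $p$ to the coefficient of
$$t^{\,n-1-pM-\rho}=t^{(p-1)(K-M)+v-\rho}$$
in $E_{\rho}(t)(1-t^{p-1})^{-M-1}$, where $E_{\rho}(t):=\prod_{i=\rho+1}^{p-1}(1-it)$. Since $n\geq\max\{2,p^2M\}$, we have $n-1-pM\geq1$, and hence $K\geq M$.

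\textbf{Case (I) $v<\rho\leq p-1$.} We have $v-\rho<0$ and $v-\rho+p-1>\deg E_{\rho}$. Thus no exponent occurring in $E_{\rho}$ is congruent to $v-\rho$ modulo $p-1$, and $p\mid\sigma_{pM+\rho}$.

\textbf{Case (II) $1\leq\rho\leq v$.} Since $\deg E_{\rho}\leq p-2$, only the term of degree $v-\rho$ in $E_{\rho}$ contributes. If $c_{\rho}$ denotes its coefficient, then
$$\sigma_{pM+\rho}\equiv c_{\rho}\binom KM\pmod p.$$
We note that $c_v=1$.

\textbf{Case (III) $\rho=0$.} Here $E_0\equiv1-t^{p-1}$, so the series is congruent to $(1-t^{p-1})^{-M}$. Hence $\sigma_{pM}\equiv\binom K{M-1}$ if $v=p-1$, and $\sigma_{pM}\equiv0$ otherwise.

By Cases (I) and (II), some $\rho\geq\max\{d,1\}$ satisfies $p\nmid\sigma_{pM+\rho}$ if and only if (i) holds. The value $\rho=0$ is allowed only for $d=0$, and Case (III) gives (ii).
\end{proof}

\begin{example}
Let $p=3$, $\alpha=1$, $n=9$ and $r=1$. Then $r_*=1$, $N=2$ and $D_1(9,1)=18$. For $l\geq1$, we have $S_1(9,1;x^l)=126-36\cdot2^l$. In accordance with Theorem \ref{main} (b), the quotient in Table \ref{t1} is congruent to $-1$ modulo $3$ for even $l$.
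\end{example}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$l$ & $2$ & $3$ & $4$ & $5$ & $6$\\
\hline
$S_1(9,1;x^l)/D_1(9,1)$ & $-1$ & $-9$ & $-25$ & $-57$ & $-121$\\
\hline
\end{tabular}
\caption{Normalized sums for $p=3$.}\label{t1}
\end{table}

\begin{example}
Let $p=\alpha=2$. In Table \ref{t2}, the rows $n=6,10$ are congruent modulo $2$, and the rows $n=6,14$ are congruent modulo $4$. The rows $n=2,6$ are not congruent modulo $2$. This agrees with Theorem \ref{kummer} (b), since $w_1(2)-w_2(2)=1$.
\end{example}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $r=0$ & $r=1$ & $r=2$ & $r=3$\\
\hline
$n=2$ & $1$ & $-2$ & $1$ & $0$\\
\hline
$n=6$ & $4$ & $-3$ & $4$ & $-5$\\
\hline
$n=10$ & $16$ & $-17$ & $16$ & $-15$\\
\hline
$n=14$ & $64$ & $-63$ & $64$ & $-65$\\
\hline
\end{tabular}
\caption{The Fleck quotients $F_2(n,r)$ for $p=2$.}\label{t2}
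\end{table}

\begin{example}
Let $p=5$, the first prime not covered by \cite{Da}. For $25\leq n\leq49$, we have $M=1$ and $n-2=4K+v$. In this range, Theorem \ref{su} shows that $e_5(n)=s_5(n)=n$ exactly for
$$n\in\{26,27,\dots,34\}\cup\{36,37,38,41,42\}.$$
\end{example}

\end{document}
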